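# On the survival of a lamb pursued by three lions

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classifications: 60J65, 35P05, 05A16*

**Abstract.** A Brownian lamb is pursued by three Brownian lions, all on the same side of it. Its survival exponent, which also governs three-dimensional Kreweras walks, has so far been known only numerically. We determine it exactly. The underlying eigenvalue problem has a hidden symmetry of order four, which gives the eigenfunction as a series whose coefficients obey a three-term recurrence. The exponent is then the unique solution of two explicit equations in two unknowns, one of them a continued fraction. We also show that Dirichlet eigenfunctions are differentiably finite on every spherical polygon bounded by mirrors of a finite reflection group.

## 1 Introduction

A lamb and $N$ lions perform independent Brownian motions on a line, with all lions starting on one side of the lamb. The lamb survives to time $t$ with probability of order $t^{-\beta_N}$. This problem goes back to Bramson and Griffeath [5] and Kesten [10], and is surveyed in [15]. The values $\beta_1=1/2$ and $\beta_2=3/4$ are classical. Inequalities for larger $N$ were proved in [11, 14].

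The first unsolved case is $N=3$. It amounts to finding the principal Dirichlet eigenvalue of the equilateral spherical triangle with angles $2\pi/3$. Explicit spectra are known for chambers of reflection groups and for triangles with two right angles, and this triangle is neither. Its eigenvalue has been computed numerically in [2, 3] and certified to high precision by Dahne and Salvy [6]. To our knowledge, no exact description of the eigenvalue or the eigenfunction has been given. The same eigenvalue governs three-dimensional Kreweras walks, a prominent unsolved lattice path model with a finite group [3, 4].

Our approach resembles the Kernel method as used by Mortimer and Prellberg [13] for walks in a triangle. Their equation has three catalytic variables and too many unknown boundary terms. They remove one variable by homogeneity and apply symmetries of the Kernel, including ones that do not preserve the domain. They then add cyclically permuted equations so that the unwanted terms cancel.

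Here the Kernel is $\xi_1^2+\xi_2^2+\xi_3^2$, and its symmetries include all rotations. Applying infinitesimal rotations to the solution creates singular terms at the corners of the triangle. These cancel in a sum of three cyclically permuted fourth powers, and the cancellation closes the problem.

Several ingredients are borrowed. Differentiating a branched solution along isometries and counting its singular terms is an idea of Sato, Miwa and Jimbo [16]. Two-valued eigenfunctions with tetrahedral symmetry were studied by Taubes and Wu [18]. The quartic operator is familiar from crystal field theory [17]. The passage from recurrences to continued fractions is classical [9].

## 2 Statement of Results

Let $X_0,X_1,\dots,X_N$ be independent standard Brownian motions, started with $X_0>X_i$ for all $i\ge1$. Let $\tau$ be the first time at which $X_0$ meets some $X_i$. After the centre of mass is projected out, $\tau$ is the exit time of an $N$-dimensional Brownian motion from a cone with all dihedral angles equal to $2\pi/3$. By [1, 7],
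$$\mathbb P_x(\tau>t)\sim\kappa\,h(x)\,t^{-\nu/2}\qquad(t\to\infty),$$
where $\kappa>0$, $h$ is the positive harmonic function vanishing on the boundary of the cone, and $\nu$ is its degree of homogeneity. Thus $\beta_N=\nu/2$.

The well-known case of two lions serves as a prelude.

**Proposition 1.** *For $N=2$ one has $h=r^{3/2}\sin(3\varphi/2)$ and $\beta_2=3/4$.*

For $N=3$, the cone meets the unit sphere in the triangle $T$ with vertices
$$V=\tfrac1{\sqrt3}(1,1,1),\qquad V'=\tfrac1{\sqrt3}(1,-1,-1),\qquad V''=\tfrac1{\sqrt3}(-1,1,-1).$$
This is one face of a spherical regular tetrahedron. Its centre is $F=(1,1,-1)/\sqrt3$, and the midpoint of the side $VV'$ is $E=(1,0,0)$. Six mirror images of the triangle $VEF$ tile $T$.

Write $h=|x|^\nu u(x/|x|)$. Then $u$ is the principal Dirichlet eigenfunction of the spherical Laplacian $-\Delta_S$ on $T$, with eigenvalue $\lambda=\nu(\nu+1)$. Define
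$$C=(x_2\partial_3-x_3\partial_2)^4+(x_3\partial_1-x_1\partial_3)^4+(x_1\partial_2-x_2\partial_1)^4 .$$

**Theorem 2.** *The operator $C$ maps every Dirichlet eigenspace of $T$ into itself. In particular, $Cu=cu$ for a real number $c$.*

For real $\nu$ and $\gamma$, put $\lambda=\nu(\nu+1)$, $m_n=3n+\frac32$, and
$$A_n=\gamma+\tfrac76m_n^4-\left(\lambda-\tfrac56\right)m_n^2,\qquad B_n=2n^2\prod_{k=3n-1}^{3n+1}\left(k^2-\left(\nu+\tfrac12\right)^2\right).$$
Define polynomials $\alpha_n$ and $a_n$ in $\lambda$ and $\gamma$ by
$$\alpha_0=1,\quad\alpha_1=A_0,\quad\alpha_{n+1}=A_n\alpha_n+B_n\alpha_{n-1},\qquad a_n=\frac{(-1)^n\alpha_n}{2^{n/2}\,n!}.\tag{1}$$
The Ferrers functions are
$$P_\nu^{-m}(\cos\theta)=\frac{\tan^m(\theta/2)}{\Gamma(m+1)}\;{}_2F_1\!\left(-\nu,\nu+1;m+1;\sin^2\tfrac\theta2\right).\tag{2}$$
They are elementary when $m$ is half an odd integer. The following is the main result.

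**Theorem 3.** *The two equations*
$$A_0+\cfrac{B_1}{A_1+\cfrac{B_2}{A_2+\cfrac{B_3}{A_3+\cdots}}}=0,\tag{3}$$
$$\sum_{n\ge0}m_na_n\left[\sqrt2\,P_\nu^{1-m_n}\!\left(\tfrac1{\sqrt3}\right)-(m_n+1)\,P_\nu^{-m_n}\!\left(\tfrac1{\sqrt3}\right)\right]=0\tag{4}$$
*have exactly one real solution $(\nu,\gamma)$ with $3/2<\nu<2$. For this solution,*
$$\beta_3=\nu/2\qquad\text{and}\qquad c=\gamma+\lambda^2/2 .$$
*Let $(\theta,\varphi)$ be polar coordinates about $V$, with $\varphi=0$ on $VV'$ and $\varphi=2\pi/3$ on $VV''$. Up to a constant factor,*
$$u=\sum_{n\ge0}a_n\,P_\nu^{-m_n}(\cos\theta)\,\sin(m_n\varphi)\tag{5}$$
*on the part of $T$ where $\cos\theta>-1/3$. This part contains $VEF$, so (5) determines $u$ by symmetry.*

The solution is exact in the same sense as the classical solution for a flat sector, whose exponent is fixed by a two-parameter Lamé problem [12]. It is not an expression in elementary constants.

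The following numerical check is not used in the proofs. Inserting the value $\nu=1.825757004\ldots$ from [6] into (3) gives $\gamma\approx4.06607$. The first four terms of (4) are then $0.003909$, $-0.003780$, $-0.000124$ and $-0.000005$.

By [3, 8], the number of $4n$-step excursions in $\mathbb N_0^3$ with steps $(1,1,1)$, $(-1,0,0)$, $(0,-1,0)$, $(0,0,-1)$ is asymptotic to a constant times $256^n\,n^{-\nu-3/2}$. Theorem 3 therefore also determines the exponent of three-dimensional Kreweras walks.

The existence of an additional differential equation is not special to $T$. A function is *differentiably finite* if its partial derivatives span a finite-dimensional space over the rational functions.

**Theorem 4.** *Let $W$ be a finite reflection group of $\mathbb R^3$, and consider a spherical polygon whose sides lie on mirrors of $W$. If $v$ is a Dirichlet eigenfunction of this polygon with eigenvalue $\nu(\nu+1)$, then $|x|^\nu v(x/|x|)$ is differentiably finite.*

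This covers the function $h$ for three lions. It also covers the singular harmonic functions outside the corner of a cube.

## 3 Proofs

### 3.1 Two Lions

The cone is the wedge $0<\varphi<2\pi/3$. The rotation $\partial_\varphi$ commutes with the Laplacian but destroys the boundary condition. Its square preserves that condition, because it commutes with the reflections in both sides.

The Dirichlet eigenfunctions of $\partial_\varphi^2$ are $\sin(3k\varphi/2)$. Positivity forces $k=1$, and harmonicity then gives the degree $3/2$. This proves Proposition 1.

### 3.2 Three Lions

The operator $C$ now takes the place of $\partial_\varphi^2$. Let
$$\theta_E=\arccos(1/\sqrt3),\qquad\theta_V=\arccos(-1/3)=2\theta_E .$$
The points $V$, $V'$ and $F$ are at distance $\theta_E$ from $E$. Any two vertices of $T$ are at distance $\theta_V$. We shall use
$$\cot^3(\theta_V/2)=2^{-3/2},\qquad\cot^4(\theta_E/2)=7+4\sqrt3 .$$

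#### 3.2.1 Local Expansions

Take polar coordinates $(\theta,\varphi)$ about any pole. For $m\ge0$ put $f_m(\theta)=P_\nu^{-m}(\cos\theta)$ and $Y_m=f_m(\theta)e^{im\varphi}$. The operators
$$L_0=-i\partial_\varphi,\qquad L_\pm=e^{\pm i\varphi}(\pm\partial_\theta+i\cot\theta\,\partial_\varphi)$$
satisfy $[L_0,L_\pm]=\pm L_\pm$ and $L_\mp L_\pm=-\Delta_S-L_0(L_0\pm1)$. The classical contiguous relations for (2) read
$$L_+Y_m=\big(m(m+1)-\lambda\big)Y_{m+1},\qquad L_-Y_m=-Y_{m-1}\quad(m\ge1).\tag{6}$$
The second of these says that $f_m'=f_{m-1}-m\cot\theta\,f_m$.

**Lemma 5.** *Let $w$ solve $(\Delta_S+\lambda)w=0$ on a finite cover of the punctured cap $0<\theta<\theta_1<\pi$, and be bounded near $\theta=0$. Then*
$$w=\sum_m w_mf_{|m|}(\theta)e^{im\varphi},\qquad\limsup_{|m|\to\infty}\left|\frac{w_m}{\Gamma(|m|+1)}\right|^{1/|m|}\le\cot\frac{\theta_1}2 .$$
*Conversely, a series obeying this bound converges locally uniformly, with all derivatives, to such a solution. If only indices $|m|\ge3/2$ occur, the sum is $O(\theta^{3/2})$ and has bounded gradient near $\theta=0$.*

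*Proof.* Each Fourier coefficient of $w$ solves Legendre's equation and is bounded at $0$, so it is a multiple of $f_{|m|}$. As $m\to\infty$, the hypergeometric factor in (2) tends to $1$, locally uniformly on $[0,\pi)$.

The Fourier coefficients at any fixed $\theta<\theta_1$ are bounded, which gives the stated bound. Conversely, the bound makes the series converge geometrically. The claims about derivatives follow from interior elliptic estimates. ∎

#### 3.2.2 The Kernel

Rotations preserve the Kernel, so $C$ commutes with $\Delta_S$. It has real coefficients and commutes with all signed permutations of the coordinates. These include the symmetries of $T$ and the reflections in its sides, which lie in the planes $x_2=x_3$, $x_1=x_3$ and $x_1=-x_2$.

**Lemma 6.** *Let $Y$ satisfy $L_0Y=mY$ and $-\Delta_SY=\lambda Y$, and put $q=\lambda-m^2$.*

*(a) If the pole is $V$ and azimuth zero points towards $E$, then*
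$$CY=\Big[\tfrac12\lambda^2+\big(\lambda-\tfrac56\big)m^2-\tfrac76m^4\Big]Y+\tfrac{\sqrt2}6\Big[(2m+3)L_+^3+(2m-3)L_-^3\Big]Y .$$

*(b) If the pole is $E$ and azimuth zero points towards $V$, then*
$$8\,CY=\big[8m^4+6q^2-4q+6m^2\big]Y-\big(L_+^4+L_-^4\big)Y .$$

*Proof.* The generator of rotations about the axis with polar angle $\Theta$ and azimuth $\Phi$ is $i$ times
$$\cos\Theta\,L_0+\tfrac12\sin\Theta\,\big(e^{-i\Phi}L_++e^{i\Phi}L_-\big).$$
Expand its fourth power into words, and call the number of letters $L_+$ minus the number of letters $L_-$ the charge of a word. On $Y$, the product $L_\mp L_\pm$ acts as $q\mp m$. Three sums of words are needed.

* The four words with letters $L_\pm,L_\pm,L_\pm,L_0$ sum to $(4m\pm6)L_\pm^3$.
* The twelve words with letters $L_+,L_-,L_0,L_0$ sum to
$$(q-m)(6m^2+4m+1)+(q+m)(6m^2-4m+1)=q(12m^2+2)-8m^2 .$$
* The six words with letters $L_+,L_+,L_-,L_-$ sum to
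$$(2q)^2+(q-m)(q-3m-2)+(q+m)(q+3m-2)=6q^2-4q+6m^2 .$$

In case (a), the coordinate axes have $\cos\Theta=1/\sqrt3$, $\frac12\sin\Theta=1/\sqrt6$ and $\Phi=0,2\pi/3,4\pi/3$. Summing over the three axes leaves only the charges $0$ and $\pm3$. Charge $\pm3$ contributes $(4m\pm6)L_\pm^3/(6\sqrt2)$. Charge $0$ contributes
$$\tfrac13m^4+\tfrac16\big(q(12m^2+2)-8m^2\big)+\tfrac1{12}\big(6q^2-4q+6m^2\big),$$
which simplifies to the stated coefficient.

In case (b), one axis is the pole and contributes $m^4$. The other two have $\Theta=\pi/2$ and $\Phi=\pm\pi/4$. In their sum, the words of charge $0$, $\pm2$ and $\pm4$ have coefficients $1/8$, $0$ and $-1/8$ respectively. ∎

The factor $2m-3$ in (a) vanishes at $m=3/2$, which is exactly the leading exponent at a corner of angle $2\pi/3$. This is the cancellation on which everything rests.

*Proof of Theorem 2.* Let $v$ be a real Dirichlet eigenfunction with eigenvalue $\lambda$. It extends smoothly across each open side by odd reflection. Since $C$ commutes with these reflections, $Cv$ is odd as well. Hence $Cv$ solves the same equation and vanishes on the open sides.

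The face of the tetrahedron opposite $V$ lies in $\theta\ge\theta_V$. So $T$ contains the sector $0<\theta<\theta_V$, $0<\varphi<2\pi/3$. Odd reflection and Lemma 5 expand $v$ there in the functions $\operatorname{Im}Y_m$ with $m=\frac32,3,\frac92,\dots$.

Apply $C$ term by term, using Lemma 6(a) and (6). The index can fall below $3/2$ in only two ways. From $m=3/2$, the lowering term has coefficient zero. From $m=3$, it gives a real multiple of $Y_0$, whose imaginary part is zero.

Therefore $Cv$ is a series of the same kind, and its coefficients obey the same bound. It is thus $O(\theta^{3/2})$ with bounded gradient at $V$, and likewise at $V'$ and $V''$. It follows that $Cv\in H_0^1(T)$, so $Cv$ lies in the same eigenspace as $v$. The principal eigenvalue is simple, which gives $Cu=cu$. ∎

#### 3.2.3 Continued Fractions

The triangle $T$ lies strictly inside a lune of angle $2\pi/3$, whose principal eigenvalue is $15/4$. It strictly contains the cap of radius $\theta_E$ about $F$, whose principal eigenfunction is the Legendre polynomial $P_2$, with eigenvalue $6$. So the principal eigenvalue of $T$ satisfies
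$$15/4<\lambda<6,\qquad\text{that is,}\qquad3/2<\nu<2 .$$
From now on, $\nu$ is any number in this range. Then $B_1<0$, and $B_n>0$ for $n\ge2$.

Consider a convergent series
$$U=\sum_{n\ge0}a_nf_{m_n}(\theta)\sin(m_n\varphi)$$
with $a_0=1$, and put $c=\gamma+\lambda^2/2$. By Lemma 6(a) and (6), the equation $CU=cU$ is equivalent to
$$\sqrt2\,(n+1)\,a_{n+1}+A_na_n-\sqrt2\,n\prod_{k=3n-1}^{3n+1}\Big(k^2-\big(\nu+\tfrac12\big)^2\Big)a_{n-1}=0\qquad(n\ge0),\tag{7}$$
where the last term is absent for $n=0$. This is recurrence (1).

We use two classical facts [9] about a recurrence $y_{n+1}=p_ny_n+r_ny_{n-1}$, $n\ge1$, with all $r_n\ne0$. A nonzero solution is called *minimal* if its ratio to another solution tends to zero.

* **Poincaré–Perron.** Suppose that $p_n\to p$, $r_n\to r$, and the roots of $z^2=pz+r$ have distinct moduli. Then $y_{n+1}/y_n$ tends to one of the roots for every nonzero solution. Both roots occur, and the smaller one belongs to the minimal solution.
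* **Pincherle.** The continued fraction $r_1/(p_1+r_2/(p_2+\cdots))$ converges if and only if there is a minimal solution with $y_0\ne0$. Its value is then $-y_1/y_0$.

**Lemma 7.** *Equation (3) holds if and only if*
$$\limsup_{n\to\infty}\big|a_n/\Gamma(m_n+1)\big|^{1/n}\le2^{-3/2}.\tag{8}$$
*If it holds, then $c<25$.*

*Proof.* Written for $b_n=a_n/\Gamma(m_n+1)$, recurrence (7) has the limiting equation
$$z^2+\tfrac7{2\sqrt2}\,z-1=0,$$
with roots $2^{-3/2}$ and $-2^{3/2}$. So (8) says that $(b_n)$ is minimal, or equivalently that $(\alpha_n)$ is minimal. Since $\alpha_1/\alpha_0=A_0$, Pincherle's theorem turns this into (3).

Now suppose that $\gamma\ge7$. Then
$$A_0=\gamma+\tfrac{249}{32}-\tfrac94\lambda>1,\qquad A_n>373\quad(n\ge1),\qquad|B_1|\le150 .$$
As $B_n>0$ for $n\ge2$, every convergent of (3) exceeds $1-150/373$, so (3) fails. Hence (3) forces $\gamma<7$ and $c<7+18$. ∎

Next we interpret (4). Along the side $VV'$, the inward normal derivative of $U$ is
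$$g(\theta)=\frac1{\sin\theta}\sum_{n\ge0}m_na_nf_{m_n}(\theta).$$
By (6),
$$g'(\theta)=\frac1{\sin\theta}\sum_{n\ge0}m_na_n\big[f_{m_n-1}(\theta)-(m_n+1)\cot\theta\,f_{m_n}(\theta)\big].$$
Since $\cot\theta_E=1/\sqrt2$, equation (4) says that
$$g'(\theta_E)=0.\tag{9}$$

*Existence of a solution.* Let $\nu$ and $c$ belong to the principal eigenfunction $u$, which is invariant under the symmetries of $T$. Invariance under $\varphi\mapsto2\pi/3-\varphi$ leaves only the indices $m_n$ in its expansion at $V$. The first coefficient is nonzero because $u>0$, so we may normalise it to $1$.

Theorem 2 now gives (7), and hence (5). The expansion holds for $\theta<\theta_V$, so Lemma 5 gives (8) and Lemma 7 gives (3). The reflection exchanging $V$ and $V'$ makes $g$ symmetric about $\theta_E$. This gives (9), which is (4).

#### 3.2.4 Uniqueness

Let $(\nu,\gamma)$ be any real solution of (3) and (4) with $3/2<\nu<2$. By Lemmas 5 and 7, the series $U$ converges on the double cover of $0<\theta<\theta_V$. It is real analytic there and satisfies
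$$(\Delta_S+\lambda)U=0,\qquad CU=cU,\qquad c<25 .$$
It vanishes on $VE$ and has zero normal derivative on $VF$. The task is to show that it also has zero normal derivative on $EF$.

Let $\sigma(x_1,x_2,x_3)=(x_1,-x_3,-x_2)$. This reflection fixes $EF$ and exchanges $V$ and $V'$. Take polar coordinates $(\vartheta,\psi)$ about $E$, with $V$ at $\psi=0$ and $F$ at $\psi=\pi/2$. Put
$$D=U-U\circ\sigma .$$
Every point of the closed cap $\vartheta\le\theta_E$, other than $V$ and $V'$, is at a distance strictly between $0$ and $\theta_V$ from both $V$ and $V'$. So $D$ is analytic near each such point. It satisfies the same two differential equations as $U$.

**Lemma 8.** *The function $D$ vanishes identically.*

*Proof.* The function $D$ is odd under $\psi\mapsto-\psi$ and under $\psi\mapsto\pi-\psi$. Lemma 5 therefore gives
$$D=\sum_{m=2,4,6,\dots}d_mf_m(\vartheta)\sin m\psi\qquad(\vartheta<\theta_E).$$
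Put $d_0=0$ and $q=\lambda-m^2$. By Lemma 6(b) and (6), for even $m\ge4$,
$$d_{m+4}=\big(8m^4+6q^2-4q+6m^2-8c\big)d_m-Q_md_{m-4},\qquad Q_m=\prod_{j=m-4}^{m-1}\big(j(j+1)-\lambda\big).\tag{10}$$
Moreover, $L_-^4Y_2$ is a multiple of $\overline{Y_2}$. The equation for $m=2$ therefore makes $d_6$ a multiple of $d_2$.

The normal derivative of $D$ along the side $VV'$ is $g(\theta)-g(2\theta_E-\theta)$. By (9) it is $o(\vartheta)$ at $E$. The series shows that it equals $d_2\vartheta/4+O(\vartheta^3)$. Hence $d_2=0$, and so $d_m=0$ for all $m\equiv2\pmod4$.

It follows that $D$ has period $\pi/2$ in $\psi$. For $m$ divisible by $4$ and $\vartheta<\theta_E$, we thus have
$$d_mf_m(\vartheta)=\frac4\pi\int_{\pi/4}^{3\pi/4}D(\vartheta,\psi)\sin m\psi\,d\psi .$$
The closed sector $\vartheta\le\theta_E$, $\pi/4\le\psi\le3\pi/4$ avoids $V$ and $V'$, so $D$ is analytic on a neighbourhood of it. The identity therefore persists up to some radius greater than $\theta_E$, independent of $m$. As in Lemma 5, this gives the strict inequality
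$$\limsup_{m\to\infty}|d_m/m!|^{4/m}<\cot^4(\theta_E/2)=7+4\sqrt3.\tag{11}$$

Suppose that $d_4\ne0$, say $d_4>0$. We claim that $d_m/m!$ is nondecreasing along the multiples of $4$. Since $\lambda<6$ and $c<25$, the coefficient of $d_m$ in (10) is at least $8m^4+6(m^2-6)^2-200$. For $m=4$ this gives
$$d_8/d_4\ge2448>8!/4! .$$
For $m\ge8$, we have $0<Q_m\le\prod_{j=m-4}^{m-1}j(j+1)$. The induction hypothesis then gives $Q_md_{m-4}\le m^4d_m$. Consequently
$$d_{m+4}/d_m\ge7m^4-200\ge(m+4)^4,$$
which proves the claim.

Written for $d_m/m!$, recurrence (10) has the limiting equation $z^2-14z+1=0$, with roots $7\pm4\sqrt3$. The claim excludes the smaller root. So the ratio of consecutive terms tends to $7+4\sqrt3$, which contradicts (11).

Hence $d_4=0$. By (10), all the coefficients vanish. ∎

By Lemma 8, $U$ has zero normal derivative on $EF$. Extend $U$ from $VEF$ to $T$ by even reflections. The result is a nonzero element of $H_0^1(T)$. By Green's formula on the six pieces, it is a weak solution of the eigenvalue equation. So $\lambda$ is a Dirichlet eigenvalue of $T$.

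Now $T$ lies in a hemisphere, whose second Dirichlet eigenvalue is $6$. As $\lambda<6$, it must be the principal eigenvalue of $T$. Thus $U$ is a multiple of $u$, and the equation $Cu=cu$ determines $\gamma$. This completes the proof of Theorem 3.

#### 3.2.5 Further Results

The proof of Theorem 4 is a dimension count in the manner of [16].

Take one copy of the polygon for each $w\in W$. Along each side, with reflection $s$, glue copy $w$ to copy $ws$. This gives a closed surface $\Sigma$, and $(w,x)\mapsto wx$ is a covering of the sphere branched at finitely many points. By odd reflection,
$$\tilde v(w,x)=\det(w)\,v(x)$$
is a bounded solution of $(\Delta_S+\lambda)\tilde v=0$ away from the vertices. The three coordinate rotation fields lift to $\Sigma$ away from the vertices.

Let $\mathcal X_k$ be the space of solutions that are $O(\theta^{-k})$ at each vertex, where $\theta$ is the distance to that vertex. At a vertex of covering degree $d$, the Fourier indices lie in $\frac1d\mathbb Z$. Only those with $|m|\le k$ can involve the unbounded solution of Legendre's equation.

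Hence the bounded solutions have codimension $O(k)$ in $\mathcal X_k$. They are eigenfunctions of the compact surface $\Sigma$, so they form a finite-dimensional space. Therefore $\dim\mathcal X_k=O(k)$.

The harmonic polynomials in three variables of degree at most $k$ form a space of dimension $(k+1)^2$. Substitute the three rotation fields into such a polynomial, in a fixed order, to obtain an operator $P$. Interior estimates give $P\tilde v\in\mathcal X_k$. For large $k$, some nonzero polynomial must therefore give $P\tilde v=0$.

Let $p$ be the leading homogeneous part of this polynomial. It is harmonic, so it is not divisible by $\eta\cdot\eta$. It thus vanishes on only finitely many lines of the cone $\eta\cdot\eta=0$ in $\mathbb C^3$.

The function $|x|^\nu v(x/|x|)$ is annihilated by $x\cdot\nabla-\nu$, by $\Delta$ and by $P$. Their principal symbols are
$$x\cdot\xi,\qquad\xi\cdot\xi,\qquad p(x\times\xi).$$
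Suppose that $x\cdot x\ne0$ and that $\xi\ne0$ is a common zero. Then $x\times\xi$ is a nonzero vector orthogonal to $x$ that lies on one of those finitely many lines. This is impossible for generic $x$.

By the Nullstellensatz, the three symbols generate an ideal of finite codimension in $\mathbb C(x)[\xi]$. Every derivative of sufficiently high order is therefore a combination of lower derivatives with rational coefficients. This proves Theorem 4.

## 4 Conclusion and Open Problems

### 4.1 More Lions

The case $N=3$ has been reduced to one three-term recurrence and two equations. The argument relies on the singular points on the sphere being isolated. For $N\ge4$ they are not, and we do not know whether an analogue of $C$ exists.

### 4.2 Generating Function Properties

The Brownian harmonic function for three lions is differentiably finite, whereas the generating function of three-dimensional Kreweras walks is expected not to be [3, 4]. That expectation would follow from the irrationality of $\nu$. We have not proved this. Theorem 3 turns it into a question about the single recurrence (1).

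### 4.3 Other Corners

Theorem 4 guarantees an additional differential equation for the exterior of a cube corner, but does not exhibit it. It would be of interest to find this equation and to derive from it an analogue of (3) and (4) for the electrostatic exponent of the cube.
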